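# One Microstate Is Enough: On Reconstructing the Baby Universe without Averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonini, Rath, Sasieta, Swingle and Vilar López recovered quantum field theory in a weakly entangled baby universe by averaging CFT experiments over an ensemble of heavy operators. We show that the average is unnecessary. For Gaussian operator statistics and free bosonic bulk fields, one pure CFT state almost surely determines the mixed bulk state exactly, at any nonzero entanglement. At zero entanglement, the rank-one Gram matrix of one heavy operator determines the full field theory inner product of the closed universe. We also find the optimal accuracy at finite resources. A microstate-independent measurement on $M$ copies of one microstate returns the bulk state with error $D(M)^{-1/2}$, where $D(M)$ counts the eigenvalues of the bulk state above $1/M$. No measurement does better, and both statements hold up to powers of $\log M$. At zero entanglement, under a mild conditioning bound, the matrix elements below energy $E$ determine the wormhole propagators with optimal error $e^{-S(E)/2}$ up to subleading factors, where $S$ is the entropy of the light fields.

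## 1 Introduction

A closed universe has no boundary, so it is not obvious what a holographic theory can say about it. The construction of Antonini, Sasieta and Swingle (AS²) [2] makes the question concrete. A heavy operator $\mathcal O$ and some Euclidean evolution prepare a pure state $\Psi$ of two CFTs. The corresponding saddle contains two AdS regions and a closed universe, and bulk field theory assigns a mixed state $\rho$ to the AdS regions. Antonini and Rath [3] asked how these two descriptions can be compatible.

Antonini, Rath, Sasieta, Swingle and Vilar López [1] gave an answer in two parts. At large entanglement, a linear map encodes the closed universe in the CFT, with errors of size $e^{-S_2(\rho)/2}$ in inner products. At small or zero entanglement this map fails. They then recover the bulk theory by repeating CFT experiments with independent heavy operators and averaging the results. Their tensor network suggests that each member of the ensemble has its own closed universe, but their reconstruction needs the ensemble.

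We remove this need and determine how accurate a reconstruction from one member can be.

| Data | Error |
|---|---|
| One microstate, linear encoding [1] | $e^{-S_2(\rho)/2}$, of order one at low entanglement |
| All amplitudes of one microstate or one operator (Theorem 1) | Zero |
| $M$ copies of one microstate (Theorem 2) | $D_\rho(M)^{-1/2}$, optimal up to powers of $\log M$ |
| One operator below energy $E$, no entanglement (Theorem 3) | $e^{-S(E)/2}$, optimal up to powers of $E$ and a logarithmic conditioning factor |

### 1.1 FAQ

**Question 1: What is assumed?**

We use the Gaussian operator statistics of [1] and take the light fields to be free bosons, as at leading order in $1/N$. The ensemble defines what a typical operator is, but only one operator is ever drawn. The reconstruction knows the light spectrum and the preparation temperature. It is not told the shell mass or the wormhole geometry.

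**Question 2: Does this contradict the SWAP test or the large $N$ no-go theorem?**

No. The SWAP test [4] correctly reports that $\Psi$ is pure. Gesteau's theorem [5] concerns limits of expectation values in one copy of $\Psi$. Our map is nonlinear in $|\Psi\rangle\langle\Psi|$. It shows that the mixed state in one description of [3] is a function of the pure state in the other.

**Question 3: Can one simply bin nearby matrix elements?**

That is the right intuition when the eigenbasis of their covariance is known. Here the covariance has infinitely many unknown parameters, its eigenbasis is unknown, and the amplitudes of $\Psi$ are accessible only through measurements. Our main tool is a Ward identity of the free bulk fields. It forces any error in the propagators to reappear in nearly all the amplitudes that the experiment resolves.

**Question 4: How is the paper organized?**

Section 2 fixes the model. Sections 3, 4 and 5 prove the three theorems, and Section 6 discusses their limits. Two appendices contain the counting and Gaussian estimates.

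### 1.2 Comments on earlier work

Liu [6] and Kudler-Flam and Witten [7] argued that AS² states of finite entanglement have no large $N$ limit. They obtain a mixed state by averaging over $N$ or filtering the dependence on $N$. In a fixed theory, the observer rule of Harlow, Usatyuk and Zhao [8] gives errors exponentially small in the entropy of an observer. Nomura and Ugajin [9] suppress fluctuations by tracing out unobserved degrees of freedom. Jafferis, Rozenberg and Sarkar [10] study conditioned measurements in one instance of the JT matrix model. We know of no earlier result that recovers the whole bulk state from one microstate with vanishing error at fixed entanglement, or that finds the optimal rate for doing so.

Several of our ingredients are standard. Reading wormholes as statistics of the data of a single CFT is the viewpoint of [11, 12]. The growth law behind Theorem 1 is classical for Gaussian entire functions [13]. Estimation by testing over a finite net goes back to Le Cam and Birgé [14]. Learning a Gaussian state from copies of that state is treated in [15], whereas our copies are of a single non-Gaussian pure state.

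## 2 Setup

### 2.1 Semiclassical state

Set the AdS radius to one and the vacuum energy to zero. List the modes of both AdS regions together, with frequencies $0<\omega_1\le\omega_2\le\cdots$. The number $m(E)$ of modes with $\omega_j\le E$ grows at most polynomially. Fock states $|n\rangle$ have energy $\omega\cdot n$, the number operator is $\hat n$, and $P_E$ projects on energies at most $E$. Define

$$Z(\alpha)=\operatorname{Tr}e^{-\alpha H},\qquad e^{S(E)}=\operatorname{Tr}P_E\le Z(\alpha)e^{\alpha E}.\tag{1}$$

The partition function is finite for every $\alpha>0$.

The light-light matrix elements of the heavy operator carry one left and one right Fock label, which we combine as $\mathcal O_n$. In the dictionary of [1], they form the final state wavefunction. For finitely supported $z,w$ we represent vectors and operators by

$$\mathcal O(z)=\sum_n\mathcal O_n\frac{z^n}{\sqrt{n!}},\qquad \Omega(z,w)=\sum_{n,n'}\Omega_{nn'}\frac{z^n\bar w^{n'}}{\sqrt{n!\,n'!}}.$$

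Let $\Omega$ be the two-boundary wormhole amplitude. Cutting the wormhole at its neck identifies $\Omega(z,w)$ with the field theory inner product of two closed universe states, prepared by the sources $z$ and $w$.

**Assumption 1 (free bulk fields).** For some $f>0$, symmetric matrix $A$ and matrix $K\ge0$,

$$\Omega(z,w)=f\exp\Big(\tfrac12z^TAz+z^TK\bar w+\tfrac12\bar w^T\bar A\bar w\Big),\tag{2}$$

$$q(z):=\operatorname{Re}z^TAz+z^TK\bar z\le|z|^2.\tag{3}$$

Here $A$ is the propagator between points on the same boundary, and $K$ is the propagator through the closed universe. The heavy shell limit of [1] is $A=0$, $K=1$.

Condition (3) expresses stability. For real fields of nonnegative action, the wormhole kernel in the field basis is a positive centered Gaussian. Its expectation value $fe^{q(z)-|z|^2}$ in a normalized coherent state is then largest at $z=0$. Applying (3) to $e^{i\theta}z$ gives $\|A\|\le1$ and $\|K\|\le1$.

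The bulk state of the AdS regions is

$$\rho=\frac{e^{-\beta H/2}\,\Omega\,e^{-\beta H/2}}{\operatorname{Tr}(e^{-\beta H}\Omega)}.$$

We call such states *admissible*. Unequal left and right temperatures can be absorbed in the frequencies. The kernel of $\rho$ has the form (2), with prefactor $\rho_{00}$ and matrices $A_\beta,K_\beta$ obtained by multiplying the $(i,j)$ entries by $e^{-\beta(\omega_i+\omega_j)/2}$. Compressing to finitely many modes and normalizing preserves admissibility. So does $K\to e^{-\tau}K$ for $\tau>0$.

The trace of a positive operator is the average of its diagonal kernel over standard complex Gaussians $z_j$, taken first on finitely many modes. Hence, for any $\Omega'\ge0$,

$$\Omega'(z,z)\le f\exp\Big(\sum_je^{-\alpha\omega_j}|z_j|^2\Big)\quad\Longrightarrow\quad\operatorname{Tr}\Omega'\le fZ(\alpha).\tag{4}$$

Thus $f\le\operatorname{Tr}(e^{-\alpha H}\Omega)\le fZ(\alpha)$, and every admissible state obeys

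$$\rho_{00}\ge1/Z(\beta),\qquad\operatorname{Tr}\big(\rho\,e^{\beta H/2}\big)\le Z(\beta/2).\tag{5}$$

Differentiating (2) in $z_i$ gives the Ward identity

$$a_i\Omega=\sum_jA_{ij}\,a_j^\dagger\Omega+\sum_jK_{ij}\,\Omega a_j.\tag{6}$$

We use it only on finitely many modes, as an identity between Fock matrix elements.

### 2.2 CFT microstate and operator statistics

**Assumption 2 (operator statistics [1, 11]).** The $\mathcal O_n$ are one draw from the centered circular complex Gaussian distribution with covariance $\Omega$.

An overline denotes the expectation in this distribution. The microstate is

$$\Psi=g/\|g\|,\qquad g\propto e^{-\beta H/2}\sum_n\mathcal O_n|n\rangle,$$

where we scale $g$ to have covariance $\rho$. In particular $g$ is almost surely normalizable, and $\mathcal O(z)$ is entire in any finite set of variables.

We will need a square root of $\Omega$. If $K=LL^\dagger$, then

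$$\Omega=RR^\dagger,\qquad(RF)(z)=\sqrt f\,e^{z^TAz/2}F(L^Tz).\tag{7}$$

So $\mathcal O$ has the law of $R\xi$, where the $\xi_n$ are independent standard complex Gaussians. Replacing $K$ by $e^{-\tau}K$ replaces $R$ by $Re^{-\tau\hat n/2}$.

The map $R$ never lowers the particle number. On $m$ modes with $K\ge\kappa>0$, its truncation $R_\nu$ to at most $\nu$ quanta satisfies

$$\|R_\nu^{-1}\|\le f^{-1/2}\kappa^{-\nu/2}e^{m^2\nu}.\tag{8}$$

Indeed, the inverse multiplies by $f^{-1/2}e^{-z^TAz/2}$, where each truncated $a_i^\dagger a_j^\dagger$ has norm at most $\nu$. It then makes a linear substitution of norm at most $\kappa^{-1/2}$ per quantum.

The observable proposed in Section 5.3 of [1] does need an average. For one operator it has the form $|\sum_j\phi_j\mathcal O_{e_j}|^2/|\mathcal O_0|^2$, where $e_j$ labels one quantum in mode $j$. Since (2) has no linear terms, this is a ratio of independent exponential variables. It exceeds $r$ times the wormhole prediction with probability $1/(1+r)$.

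## 3 Exact reconstruction

The fluctuations of $\log|\mathcal O(z)|^2$ are of order one, while its smooth part grows quadratically in $z$. This separates the two.

> **Theorem 1.** Let $K\neq0$. Almost surely, for all finitely supported $z$ with rational real and imaginary parts and $z^TK\bar z>0$,
>
> $$q(z)=\limsup_{t\to\infty,\ t\in\mathbb N}\frac{\log|\mathcal O(tz)|^2}{t^2},\qquad f=\lim_{J\to\infty}\frac1J\sum_{t=1}^Je^{-t^2q(z)}|\mathcal O(tz)|^2.\tag{9}$$
>
> There is therefore a map, independent of $(f,A,K)$, that almost surely sends the rank-one matrix $\mathcal O_n\mathcal O_{n'}^*$ to $\Omega$. For every finite $\beta$, such a map also sends $|\Psi\rangle\langle\Psi|$ to $\rho$. Only the second and fourth moments in Assumption 2 are needed.

*Proof.* Fix $z$ and put $Y_t=|\mathcal O(tz)|^2/(fe^{t^2q(z)})$. The fourth moment of a finite linear combination of the $\mathcal O_n$ is twice the square of its second moment. The series for $\mathcal O(tz)$ therefore converges in $L^4$, and the Wick formula gives

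$$\overline{Y_t}=1,\qquad\operatorname{Cov}(Y_t,Y_{t'})=\frac{|\Omega(tz,t'z)|^2}{\Omega(tz,tz)\,\Omega(t'z,t'z)}=e^{-(t-t')^2z^TK\bar z}.$$

If $z^TK\bar z>0$, the mean of $Y_1,\dots,Y_J$ has variance $O(1/J)$. By Chebyshev's inequality and Borel–Cantelli, it tends to one almost surely along the squares. Since $Y_t\ge0$, it does so along all $J$. This proves the formula for $f$. It also shows that $Y_t\le2t$ eventually and that $Y_t\ge1/2$ infinitely often, which proves the formula for $q$.

If $z^TK\bar z=0$, all the $Y_t$ are almost surely equal, so the limsup is either $q(z)$ or $-\infty$.

There are countably many rational $z$. Evaluate the limsup on all of them and discard the values $-\infty$. Since $K\ne0$, the remaining points are dense in $\mathbb C^m$ for all large $m$, and they determine $q$ by continuity. The combinations $q(z)\pm q(iz)$ give $K$ and $A$, and (9) then gives $f$.

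The first formula in (9) is insensitive to normalization. Applied to $\Psi(z)$ it gives $A_\beta$ and $K_\beta$, and hence $\rho$. ∎

The field theory structure is essential. If $\Omega$ could be any positive matrix, changing the variance of one independent amplitude would give an equivalent probability measure, and exact reconstruction would be impossible.

## 4 Reconstruction from finitely many copies

An experimenter holds copies of $\Psi$ and cannot read its amplitudes exactly. The relevant quantity turns out to be

$$D_\rho(M)=\#\{\text{eigenvalues of }\rho\text{ that are at least }1/M\}.$$

In this section $M$ is large, and constants $C,c$ depend only on $\beta$ and the light spectrum. We write $x\lesssim y$ for $x\le(\log M)^Cy$. Probabilities refer to the single draw of $\mathcal O$ and to the measurement outcome.

> **Theorem 2.**
>
> (a) There is a measurement on $\Psi^{\otimes M}$, depending only on $M$, $\beta$ and the light spectrum, with the following property. For every admissible $\rho$, its outcome $\hat\rho$ satisfies
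> $$\|\hat\rho-\rho\|_1\lesssim D_\rho(M)^{-1/2}$$
> with probability at least $1-C/M$.
>
> (b) For every admissible $\rho$ with $K\ne0$ and every $M\ge M_0(\rho)$, there is an admissible $\sigma$ with
> $$|\sigma_{00}-\rho_{00}|\gtrsim D_\rho(M)^{-1/2},\qquad D_\sigma(M)\gtrsim D_\rho(M).$$
> For any measurement on $M$ copies of one microstate, the outcome distributions for $\rho$ and $\sigma$ differ by at most $1/4$ in total variation.

By (b), no procedure can estimate even the vacuum probability to better than half this gap, with probability $2/3$, for both states.

### 4.1 Rigidity of the bulk state

Call an operator *$b$-small* if it is the sum of an operator of squared Hilbert–Schmidt norm at most $b$ and an operator of rank at most $b$. By Lemma 3 in Appendix B, this is what statistical closeness implies for two Gaussian covariances.

**Proposition.** Let $\rho,\sigma$ be admissible states on $m$ modes, and let $s\ge Z(\beta)$, $s'>0$. Suppose that

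$$s'\sigma-s\rho=(1+s\rho)^{1/2}X(1+s\rho)^{1/2}\tag{10}$$

for a $b$-small $X$, with $b\geq1$ and $m,b,\log s\lesssim1$. Then $\|\sigma-\rho\|_1\lesssim D_\rho(s)^{-1/2}$.

*Proof.* By Williamson's theorem [16], a Gaussian unitary brings $\rho$ to a product of thermal states. In the new Fock basis its eigenvalues are $\lambda_n=\lambda_0e^{-\epsilon\cdot n}$, with $k_j=e^{-\epsilon_j}\in[0,1)$. Since $\lambda_0=\prod_j(1-k_j)$ is the largest eigenvalue, (5) gives

$$\epsilon_j\ge1-k_j\ge1/Z(\beta).$$

In this basis $\sigma$ has a kernel of the form (2), with some matrices $A',K'$. Set $x=\log(s\lambda_0)\ge0$ and $\mathcal N(y)=\#\{n:\epsilon\cdot n\le y\}$, so that $D_\rho(s)=\mathcal N(x)$.

Call a mode *soft* if $\epsilon_j\le x/2$. Put $\tilde\epsilon_j=\epsilon_j$ for soft modes and $\tilde\epsilon_j=0$ for the others. Let $\theta_j=e^{\tilde\epsilon_j/2}$, and let $W$ be diagonal with entries

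$$w_n=\big(1+e^{x-\tilde\epsilon\cdot n}\big)^{1/2}.$$

Then $W^2\ge1+s\rho$ and $1\le w_n/w_{n+e_j}\le\theta_j$. With $p=s\rho W^{-2}\le1$, equation (10) becomes

$$W^{-1}s'\sigma W^{-1}=p+X',$$

where $X'$ is again $b$-small.

Fix $i$ and define

$$c_j=Wa_jW^{-1},\qquad\tilde c_i=W^{-1}a_iW,\qquad u=\sum_jA'_{ij}c_j^\dagger,\qquad v=\sum_j(K'_{ij}-k_i\delta_{ij})c_j.$$

The Ward identities (6) for $\rho$ and $\sigma$ read

$$\tilde c_ip=k_i\,pc_i,\qquad\tilde c_i(p+X')=u(p+X')+(p+X')(k_ic_i+v).$$

Subtracting them gives

$$up+pv=(\tilde c_i-u)X'-X'(k_ic_i+v).\tag{11}$$

Let $\Pi$ project on states of at most $\nu=1+xZ(\beta)$ quanta, and put

$$T=\Pi(up+pv)\Pi,\qquad\eta_j^2=|A'_{ij}|^2+|K'_{ij}-k_i\delta_{ij}|^2,\qquad\mu=\max_j\theta_j\eta_j.$$

We have $\|c_j\Pi\|\le\theta_j\sqrt\nu$, $\|\Pi\tilde c_i\|\le\sqrt{\nu+1}$ and $k_i\theta_i\le1$. In particular $\|\Pi u\|$, $\|v\Pi\|$ and $\|T\|/2$ are at most $m\mu\sqrt\nu$. Lemma 3(c) applied to (11) yields

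$$\|T\|_2^2\le\Lambda(1+\mu)^2,\qquad\Lambda=Cbm^2\nu\lesssim1.\tag{12}$$

We now bound the same norm from below. If $\epsilon\cdot n\le x$, both $n$ and $n+e_j$ lie in the range of $\Pi$, and

$$|\langle n+e_j|T|n\rangle|^2+|\langle n|T|n+e_j\rangle|^2=\eta_j^2\,(n_j+1)\,p_n^2\,\frac{w_n^2}{w_{n+e_j}^2}.$$

If $n$ also occupies only soft modes, then $p_n\ge1/2$. Lemma 1(b) provides at least $\mathcal N(x)/(m+1)$ such $n$. If $\epsilon\cdot n\le x/2$, then $n$ occupies only soft modes and $\tilde\epsilon\cdot(n+e_j)\le x$, so the last ratio is at least $\theta_j^2/2$. Summing over each of these two sets gives

$$\|T\|_2^2\ge\frac{\eta_j^2\,\mathcal N(x)}{4(m+1)},\qquad\|T\|_2^2\ge\frac{\mu^2\,\mathcal N(x/2)}8.\tag{13}$$

If $\mathcal N(x/2)<32\Lambda$, Lemma 1(a) gives $\mathcal N(x)\lesssim1$ and the claim is trivial. Otherwise (12) and the second bound in (13) give $2\mu\le1+\mu$, so $\mu\le1$. The first bound then gives

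$$\eta_j^2\le16\Lambda(m+1)/\mathcal N(x).$$

This holds for all $i$ and $j$, and Lemma 4(b) converts it into the claim. ∎

### 4.2 The measurement

*Proof of Theorem 2(a).* Choose $E=C\log M$ so that, by (5), every admissible state has weight at most $M^{-20}$ above energy $E$. Put $P=P_E$ and $m=m(E)\lesssim1$. Then $\|\rho-P\rho P\|_1\le2M^{-10}$.

*A classical problem.* Suppose first that we observe one Gaussian vector $y$ in the range of $P$, with covariance

$$\Sigma(s,\rho)=P+sP\rho P,\qquad s\in I=\Big[\frac M{8\log M},\,M^2\Big],$$

where $s$ is fixed but unknown.

The quadrature covariance matrices of admissible states are bounded by (5). On $m$ modes they have $O(m^2)$ entries. Lemma 4(a) therefore gives a finite set of admissible $m$-mode states, of logarithmic size $\lesssim1$, that approximates every admissible state to within $M^{-9}$ in trace norm. Combine it with a grid of spacing $M^{-6}$ in $I$. Let $(s',\hat\rho)$ maximize the likelihood of $y$ over the resulting finite family.

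Let $(s_0,\rho_0)$ be a member that approximates $(s,\rho)$ in this way. Since $\Sigma\ge P$, the two laws of $y$ differ by at most $CM^{-6}$ in total variation, by (19). Lemma 3(a,b) shows that, with probability at least $1-CM^{-2}$,

$$\Sigma(s',\hat\rho)-\Sigma_0=\Sigma_0^{1/2}X\Sigma_0^{1/2},\qquad\Sigma_0=\Sigma(s_0,\rho_0),$$

for a $b$-small $X$ with $b\lesssim1$.

The left side differs from $s'\hat\rho-s_0\rho_0$ by at most $4M^{-8}$ in trace norm. Also $\Sigma_0\le2(1+s_0\rho_0)$. Thus (10) holds for $\rho_0$ and $\hat\rho$, with $b$ replaced by $C(1+b)$. Weyl's eigenvalue inequality and Lemma 2 give

$$D_{\rho_0}(s_0)\ge D_\rho(s_0/2)\gtrsim D_\rho(M).$$

The Proposition now gives the required accuracy. The extra error $\|\rho_0-\rho\|_1\le M^{-9}$ is harmless because $D_\rho(M)\le M$.

*Producing $y$.* The experimenter proceeds as follows.

1. Measure $P$ on every copy, and abort if any outcome is negative. Each copy is now in the state $\psi=Pg/\|Pg\|$.
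2. Draw $t\in[M/4,M/2]$ with $\log t$ uniform. Draw a Poisson variable $J$ of mean $t$. Keep $J$ copies, and abort if $J>M$.
3. Regard $\psi^{\otimes J}$ as a vector in the bosonic Fock space over the range of $P$. Perform the coherent state (heterodyne) measurement, with outcome $y$.

A Poisson mixture of the $\psi^{\otimes J}$ is a coherent state of amplitude $\sqrt t\,\psi$ with a uniformly random phase $\varphi$. Apart from aborts, the outcome is therefore

$$y=\sqrt s\,e^{i\varphi}Pg+\xi,\qquad s=t/\|Pg\|^2,$$

with independent standard noise $\xi$.

Let $\mathcal E$ be the event $1/M\le\|Pg\|^2\le2\log M$. Its complement has probability at most $(Z(\beta)+2)/M$. For the lower limit, $|g_0|^2$ is exponential with mean $\rho_{00}$. For the upper limit, $\overline{e^{\|g\|^2/2}}=\prod_\lambda(1-\lambda/2)^{-1}\le2$, where $\lambda$ runs over the spectrum of $\rho$. The probability that $\mathcal E$ holds and the procedure aborts is at most $M^{-18}+e^{-cM}$.

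It remains to handle the dependence of $s$ on $g$. On $\mathcal E$ we have $s\in I$. Given $g$, the variable $\log s$ has density at most $1/\log2$. Hence

$$\Pr(\mathcal E\text{ and a bad estimate})\le\frac1{\log2}\int_I\frac{ds}s\;\Pr\big(\text{bad estimate for covariance }\Sigma(s,\rho)\big)\le\frac{C\log M}{M^2}.$$

Adding the failure probabilities proves (a). ∎

### 4.3 No measurement does better

*Proof of Theorem 2(b).* Write $\rho=RR^\dagger$ as in (7), using $\rho_{00},A_\beta,K_\beta$. Let $\sigma\propto Re^{-\tau\hat n}R^\dagger$, which is admissible.

Before normalization, its vacuum matrix element is $\rho_{00}$. Its trace is at most $1-(1-e^{-\tau})\rho_{00}\operatorname{Tr}K_\beta$, as one sees from the one-particle block of $R$. Therefore

$$\sigma_{00}-\rho_{00}\ge(1-e^{-\tau})\,\rho_{00}^2\operatorname{Tr}K_\beta.\tag{14}$$

For $a\ge0$, condition (3) gives $\operatorname{Re}z^TAz+e^az^TK\bar z\le e^a|z|^2$. Taking $a=\beta\omega_1/2$ and using (4), we find $\operatorname{Tr}(Re^{a\hat n}R^\dagger)\le Z(\beta/2)$. We can thus choose $\nu=C\log M$ with

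$$\operatorname{Tr}\big(R\,1_{\hat n>\nu}R^\dagger\big)\le M^{-4}.$$

For a small constant $c_0$, set

$$\tau=\frac{c_0}{\nu\sqrt{D_*}},\qquad D_*=\sum_\lambda\min(1,M\lambda).$$

Lemma 2 gives $D_\rho(M)\le D_*\lesssim D_\rho(M)$, so (14) is the required gap for $M\ge M_0(\rho)$. Also $\sigma\ge e^{-c_0}(\rho-M^{-4})$. Hence $D_\sigma(2M)\ge D_\rho(M)$, and Lemma 2 gives $D_\sigma(M)\gtrsim D_\rho(M)$.

Let $Q$ be the spectral projector of $R^\dagger R$ on eigenvalues at least $1/M$. It has rank $D_\rho(M)$. Put $U=1-e^{-\tau\min(\hat n,\nu)/2}$, so that $\|U\|\le\tau\nu/2$. We compare three vectors,

$$g=R\xi,\qquad g'=Re^{-\tau\hat n/2}\xi,\qquad g''=R(1-QU)\xi.$$

The first two give the microstates of $\rho$ and $\sigma$.

The vectors $g$ and $g''$ are close in law. The covariance of $(1-QU)\xi$ differs from the identity on a finite-dimensional subspace, and the difference has Hilbert–Schmidt norm at most $3\|QU\|_2\le2c_0$. By (19), their total variation distance is at most $Cc_0$.

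The vectors $g'$ and $g''$ are close in norm. Their difference is

$$g'-g''=R\big(e^{-\tau\hat n/2}-1+U\big)\xi-R(1-Q)U\xi.$$

The operator in the first bracket is a contraction supported on $\hat n>\nu$, so

$$M\,\overline{\|g'-g''\|^2}\le2M^{-3}+\tau^2\nu^2\sum_{\lambda<1/M}M\lambda\le2M^{-3}+c_0^2.$$

Two pure states at angle $\vartheta$ have $M$-copy trace distance $\sqrt{1-\cos^{2M}\vartheta}\le\sqrt M\sin\vartheta$. Here $\sin\vartheta\le\|g'-g''\|/\|g'\|$. With probability at least $9/10$ we have $\|g'\|^2\ge\rho_{00}|\xi_0|^2\ge1/(10Z(\beta))$.

The outcome distributions for $g$ and $g'$ thus differ by at most $1/10+Cc_0+CM^{-3/2}$. This is below $1/4$ for small $c_0$ and large $M$. ∎

### 4.4 Measuring the bulk entanglement

Suppose $K$ has infinite rank, which means that the sources excite infinitely many modes of the closed universe. For any $r$, choose $r$ modes on which $K$ is invertible, and compress $\rho$ to states with at most $\nu$ quanta in those modes. By (8), all $\binom{\nu+r}r$ eigenvalues of this compression exceed $e^{-O(\nu)}$. So $D_\rho(M)$ grows faster than every power of $\log M$, and the error in Theorem 2(a) tends to zero.

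The failure probabilities are summable along $M=2^k$. Along this sequence, for almost every fixed operator,

$$\operatorname{Tr}\hat\rho^2\longrightarrow e^{-S_2(\rho)}$$

almost surely. The coarse-grained SWAP test of [1] obtains this number by changing the microstate between runs. Here the microstate never changes.

The cost is explicit in the heavy shell limit, where $\rho$ is thermal and $\log D_\rho(M)=S\big(\beta^{-1}\log(M/Z(\beta))\big)$. For $n_s$ scalars in each AdS$_{d+1}$, we have $\log Z(\alpha)\sim h\alpha^{-d}$ as $\alpha\to0$, with $h=2n_s\zeta(d+1)$. Kohlbecker's Tauberian theorem [17] converts this into

$$S(E)\sim(1+1/d)\,(dh)^{1/(d+1)}E^{d/(d+1)}.$$

The number of copies that is sufficient for accuracy $\delta\to0$, and necessary in the sense of Theorem 2(b), therefore obeys

$$\log M\sim\beta\,(dh)^{-1/d}\left(\frac{2d}{d+1}\log\frac1\delta\right)^{1+1/d}.\tag{15}$$

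Working with one microstate thus has a quasi-polynomial cost, and (15) gives the exact leading constant in its exponent.

## 5 Reconstruction at zero entanglement

At $\beta=\infty$ the microstate is the vacuum and carries no information. The matrix elements $\mathcal O_n$ can still be measured, by the interference experiment of [1]. Suppose we know those with $\omega\cdot n\le E$. We measure errors in the norm

$$\|(A,K)\|_\alpha=\sum_{i,j}e^{-\alpha(\omega_i+\omega_j)}\big(|A_{ij}|+|K_{ij}|\big).$$

Boundary mode functions grow at most polynomially. This norm therefore controls the wormhole two-point functions at Euclidean time greater than $\alpha$ from the shell, including those from which [1] reads off the geometry.

> **Theorem 3.** Let $E$ be large.
>
> (a) Suppose we are given $\kappa\in(0,1/2]$ such that $\kappa\le f\le1/\kappa$ and $K\ge\kappa$ on the modes with $\omega_j\le E/4$. The matrix elements of one operator below energy $E$ yield estimates $\hat A,\hat K$ such that, with probability at least $1-2e^{-E}$, for every $\alpha>0$,
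> $$\|(\hat A-A,\hat K-K)\|_\alpha\le C_\alpha E^C\log(1/\kappa)\,e^{-S(E)/2}.$$
> The constants depend only on the light spectrum and, where indicated, on $\alpha$.
>
> (b) For $\tau=\omega_1e^{-S(E)/2}/(2E)$, the laws of these matrix elements for $(f,A,K)$ and $(f,A,e^{-\tau}K)$ differ by at most $1/4$ in total variation.

The exponents match whenever $\log(1/\kappa)=e^{o(S(E))}$. This allows $K$ to decay exponentially in any power of the frequency.

*Proof of (a).* Keep only the first $m=m(E/4)$ modes, and set all other entries of $\hat A,\hat K$ to zero. The resulting error is at most $C_\alpha e^{-\alpha E/8}$, which is acceptable by (1). Let $P$ project on the states of these modes with energy at most $E$. Let $\mathcal N(x)$ count their states with energy at most $x$, and put $\nu=E/\omega_1$. Lemma 1(b) gives

$$\mathcal N(E)\ge e^{S(E)}/(m(E)+1)^3.\tag{16}$$

Take $L$ in (7) to be the lower triangular Cholesky factor. Then $(L^Tz)_j$ involves only modes with $\omega_i\ge\omega_j$, so neither $R$ nor its formal inverse lowers the energy. Hence $P\Omega P=R_ER_E^\dagger$, where $R_E=PRP$ has inverse $PR^{-1}P$, bounded by (8).

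By Cauchy's estimate on the unit polydisc, the derivatives of the entries of $P\Omega P$ with respect to $(f,A,K)$ are at most $C\kappa^{-1}\lceil\nu\rceil!\,e^{2m^2}$. Together with (8) and (19), this shows that a net of mesh $\kappa^{E^C}$ in the allowed parameters approximates every allowed law to within $e^{-E}$ in total variation. The net has logarithmic size at most $E^C\log(1/\kappa)$, for a larger $C$.

Let $(f_0,A_0,K_0)$ be the member nearest the truth, and let $(\hat f,\hat A,\hat K)$ be the member of maximum likelihood. The entries of $A_0,K_0$ are within $e^{-E}$ of the true ones, so it suffices to compare these two members. From now on $L$ and $R_E$ refer to $(f_0,A_0,K_0)$.

By Lemma 3(a,b), with probability at least $1-2e^{-E}$,

$$R_E^{-1}\,P\hat\Omega P\,R_E^{-\dagger}=P+X,$$

where $X$ is $b$-small and $b=E^C\log(1/\kappa)$. The left side equals $P\Omega'P$, where $\Omega'$ is the kernel of the form (2) with

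$$A'=L^{-1}(\hat A-A_0)L^{-T},\qquad K'-1=L^{-1}(\hat K-K_0)L^{-\dagger}.\tag{17}$$

Fix $i$, and let $\Pi\le P$ project on energies at most $E-\omega_i$. Put $u=\sum_jA'_{ij}a_j^\dagger$ and $v=\sum_j(K'-1)_{ij}a_j$. The Ward identity for $\Omega'$ survives the truncation, because $\Pi a_i=\Pi a_iP$, $\Pi u=\Pi uP$ and $a_jP=Pa_jP$. It gives

$$T:=\Pi(u+v)P=\Pi(a_i-u)X-\Pi X(a_i+v)P.$$

Let $\eta_{ij}^2=|A'_{ij}|^2+|(K'-1)_{ij}|^2$ and $\mu=\max_j\eta_{ij}$. Sum the squared matrix elements of $T$ between $n$ and $n+e_j$ over all $n$ of energy at most $E-\omega_i-\omega_j$. Comparing with Lemma 3(c), we obtain

$$\eta_{ij}^2\,\mathcal N(E-\omega_i-\omega_j)\le\|T\|_2^2\le\Lambda(1+\mu)^2,\qquad\Lambda=Cbm^2\nu.\tag{18}$$

If $\mathcal N(E/2)<4\Lambda$, then Lemma 1(a) and (16) give $e^{S(E)/2}\le E^C\log(1/\kappa)$. The claim is then trivial, since the entries of $A,K,\hat A,\hat K$ are bounded by one.

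Otherwise (18) forces $\mu\le1$, because $\omega_i+\omega_j\le E/2$. Lemma 1(a) and (1) then give

$$\eta_{ij}^2\le4\Lambda(m+1)\,Z(\alpha)\,e^{\alpha(\omega_i+\omega_j)}/\mathcal N(E).$$

The matrix $L$ is lower triangular with entries bounded by one. By (17), the $(i,j)$ entries of $\hat A-A_0$ and $\hat K-K_0$ are at most $m^2\max_{i'\le i,\,j'\le j}\eta_{i'j'}$. Summing with the weights $e^{-\alpha(\omega_i+\omega_j)}$ and using (16) proves (a). ∎

*Proof of (b).* On the first $m(E)$ modes, choose a lower triangular $L$ with $K=LL^\dagger$. Such a factor exists even if $K$ is singular. The two data sets are the images of $P_E\xi$ and $P_Ee^{-\tau\hat n/2}\xi$ under the same map $P_ERP_E$. For these two Gaussian vectors, the distance $B$ of Appendix B is

$$B=\operatorname{Tr}\big[P_E\log\cosh(\tau\hat n/2)\big]\le\tau^2\nu^2e^{S(E)}/8=1/32.$$

Their total variation distance is at most $\sqrt{2B}\le1/4$. ∎

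## 6 Outlook

Within the model, the closed universe is a property of a single heavy operator. The entanglement $S_2(\rho)$ limits the linear encoding of [1], but it places no floor on the accuracy with which the bulk theory can be reconstructed. That accuracy is the inverse square root of the number of erratic amplitudes one can resolve. This number is $D_\rho(M)$ for an experiment on $M$ copies and $e^{S(E)}$ for an energy cutoff.

What we reconstruct is a classical description of the bulk state and inner product. We do not obtain a quantum channel out of an unentangled closed universe, and we make no claim about the experience of an observer inside it. We have also assumed that the AS² saddle dominates and that the heavy operator is typical of its ensemble.

The measurement of Theorem 2 uses only states of energy $O(\log M)$, so the free field approximation is appropriate when $N\to\infty$ at fixed $M$. The exact limit in Theorem 1 must likewise be taken after the large $N$ limit. At finite $N$, interactions add higher-order terms to the Ward identity (6). Extending the argument to those terms, and to fermions, is the natural next step.

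## Appendix A: Counting states

**Lemma 1.** Let $\epsilon_1,\dots,\epsilon_m\in(0,\infty]$ and $\mathcal N(x)=\#\{n:\epsilon\cdot n\le x\}$, with the convention $0\cdot\infty=0$. Let $x,y\ge0$.

(a) $\mathcal N(x+y)\le(m+1)\,\mathcal N(x)\,\mathcal N(y)$.

(b) For an integer $r\ge1$, at least $\mathcal N(x)/(m+1)^{r-1}$ of the states counted by $\mathcal N(x)$ occupy only modes with $\epsilon_j\le x/r$.

*Proof.* For (a), list the quanta of a state in a fixed order and take the longest initial segment of energy at most $x$. Either nothing remains, or there is one further quantum followed by a remainder of energy at most $y$. For (b), a state contains at most $r-1$ quanta with $\epsilon_j>x/r$. Removing them is a map that is at most $(m+1)^{r-1}$ to one. ∎

**Lemma 2.** The eigenvalues of an admissible state satisfy $\sum_\lambda\min(1,M\lambda)\lesssim D_\rho(M)$. Consequently $D_\rho(tM)\lesssim tD_\rho(M)$ for $t\ge1$.

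*Proof.* Compress $\rho$, without normalizing, to $m\lesssim1$ modes that carry all but $1/M$ of its weight. This is possible by (5). The ordered eigenvalues can only decrease, and their total decrease is at most $1/M$.

By Williamson's theorem, the new eigenvalues are $\lambda_0e^{-\epsilon\cdot n}$. By (5), $\lambda_0\ge1/Z(\beta)$ and $\sum_ne^{-\epsilon\cdot n}\le Z(\beta)$. With $x=\log(M\lambda_0)$, Lemma 1(a) gives

$$\sum_n\min(1,e^{x-\epsilon\cdot n})=\int_0^\infty e^{-y}\mathcal N(x+y)\,dy\le(m+1)\,\mathcal N(x)\sum_ne^{-\epsilon\cdot n}.$$

Since $1\le\mathcal N(x)\le D_\rho(M)$, the first claim follows. For the second, each eigenvalue counted by $D_\rho(tM)$ contributes at least $1/t$ to the sum. ∎

## Appendix B: Gaussian estimates

Let $p,p'$ be centered complex Gaussian densities with covariances $\Sigma,\Sigma'>0$. Put $X=\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}$, and let $\gamma_i$ be the eigenvalues of $1+X$. A Gaussian integral gives

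$$B:=-\log\int\sqrt{pp'}=\sum_i\log\cosh\big(\tfrac12\log\gamma_i\big).$$

The summand is comparable to $(\gamma_i-1)^2$ for $\gamma_i\in[1/2,2]$, and it is bounded below by a positive constant elsewhere. With the Cauchy–Schwarz inequality, this bounds the total variation distance by

$$\mathrm{TV}\le\sqrt{1-e^{-2B}}\le\sqrt{2B},\qquad\mathrm{TV}\le C\|X\|_2.\tag{19}$$

**Lemma 3.**

(a) Draw $y$ from one member of a family of $J$ such densities. With probability at least $1-e^{-t}$, a member of maximum likelihood is at distance $B\le t+\log J$ from the true one.

(b) The operator $X$ above is $CB$-small.

(c) If $X$ is any $b$-small operator and $T=F_1XF_2+F_3XF_4$, then

$$\|T\|_2^2\le b\big(\|F_1\|\|F_2\|+\|F_3\|\|F_4\|\big)^2+2b\|T\|^2.$$

*Proof.* For (a), use $\Pr_p(p'\ge p)\le\int\sqrt{pp'}=e^{-B}$ and a union bound. For (b), separate the eigenvalues $\gamma_i\in[1/2,2]$ from the others.

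For (c), the decomposition of $X$ gives $T=T_1+T_2$. The squared Hilbert–Schmidt norm of $T_1$ is bounded by the first term, and $T_2$ has rank at most $2b$. On the kernel of $T_2$ we have $T=T_1$. Its orthogonal complement contributes at most $2b\|T\|^2$. ∎

Part (a) of the last lemma is a weak form of the trace distance bound of [15].

**Lemma 4.**

(a) Centered Gaussian states on $m$ modes, whose quadrature covariance matrices $V,V'$ have bounded entries, satisfy $\|\rho-\sigma\|_1\le Cm^2\max_{a,b}|V_{ab}-V'_{ab}|$.

(b) Let $\rho$ and $\sigma$ be states with kernels of the form (2), with matrices $(0,\operatorname{diag}k)$ and $(A',K')$. Suppose $1-k_j\ge1/Z(\beta)$, and that all entries of $A'$ and $K'-\operatorname{diag}k$ are at most $\eta$ in modulus. Then $\|\rho-\sigma\|_1\le Cm^3\eta$.

*Proof.* For (a), interpolate linearly between $V$ and $V'$. Differentiating the characteristic function expresses $\dot\rho_t$ as a sum of $4m^2$ double commutators $[\hat r_a,[\hat r_b,\rho_t]]$ with quadratures. The coefficients are entries of $V'-V$, up to fixed numerical factors. By the Cauchy–Schwarz inequality, the trace norm of each double commutator is bounded in terms of second and fourth moments of the quadratures. These are bounded by Wick's theorem. Integrating over $t$ proves (a).

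For (b), we may assume that $m\eta$ is small, since otherwise the claim is trivial. The Husimi function of a state with kernel (2) is proportional to $e^{q(z)-|z|^2}$, and its covariance is $V$ plus the vacuum covariance. For $\rho$, the form $|z|^2-q(z)$ is at least $|z|^2/Z(\beta)$. For $\sigma$, it differs from that of $\rho$ by at most $2m\eta|z|^2$. Inverting the two forms gives $\|V-V'\|\le Cm\eta$, and (a) applies. ∎
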